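\documentclass[11pt]{article}
\usepackage[a4paper,margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}

\title{Regularisation by regular noise without sewing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Gerencs\'er's theorem that a differential equation with $C^\alpha$ drift and additive fractional Brownian noise is strongly well-posed when $\alpha>1-1/(2H)$, for every non-integer $H\geq1/2$. No sewing lemma is used. Gaussian convolution bounds and orthogonality in $L_2$ show directly that the Picard map is a contraction on the whole time interval.
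\end{abstract}

\section{Introduction}

This note concerns the $\R^d$-valued equation
\begin{equation}\label{eq:main}
X_t=\int_0^t b(X_r)\,dr+B^H_t,\qquad t\in[0,1].
\end{equation}
The noise is built from a two-sided standard Brownian motion $W$, whose increments generate the completed filtration $(\F_t)_{t\in\R}$. If $H\in(0,1)$, it is the fractional Brownian motion
\begin{equation}\label{eq:fbm}
B^H_t=\int_{-\infty}^0\big((t-u)^{H-1/2}-(-u)^{H-1/2}\big)\,dW_u+\int_0^t(t-u)^{H-1/2}\,dW_u,
\end{equation}
and for non-integer $H>1$ it is defined recursively by $B^H_t=\int_0^tB^{H-1}_r\,dr$. The drift is taken from the space $C^\alpha$ of bounded $\alpha$-H\"older functions. For $\alpha<1$ the equation without noise may thus have many solutions.

By a \emph{strong solution} we mean an adapted process which, with probability one, satisfies \eqref{eq:main} for all $t\in[0,1]$. Uniqueness is meant up to indistinguishability. Our aim is an elementary proof of the main result of \cite{Ger}.

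\begin{theorem}\label{thm:main}
Suppose that $H\in[1/2,\infty)\setminus\Z$, that
\begin{equation}\label{eq:condition}
\alpha>1-\frac1{2H},
\end{equation}
and that $b\in C^\alpha$. Then there exists exactly one strong solution of \eqref{eq:main} on $[0,1]$.
\end{theorem}

For $H<1$ this goes back to Nualart and Ouknine \cite{NO} in dimension one and to Catellier and Gubinelli \cite{CG} in any dimension. The cases $H\in\N+1/2$ can be reached by PDE methods \cite{CHM}. The proofs known to us that cover all $H$ rest on modifications of L\^e's stochastic sewing lemma \cite{Le}; see \cite{But} for an introduction to that method. In \cite{Ger} a shifted sewing lemma is combined with stopping times, Kolmogorov's continuity theorem and an iteration over short intervals. Galeati and Gerencs\'er \cite{GG}, who prove considerably more, combine sewing with estimates for linear Young equations. Their conditional a priori bound also removes the stopping times from the argument of \cite{Ger}, as in the estimates of \cite[Sec.~4]{SLW}. Even then one has to prove the shifted sewing lemma, check its hypotheses through four-point estimates, and identify the process it produces.

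The proof below never discretises the time integral. At each fixed time $r$ we expand the random function $x\mapsto b(x+B^H_r)$ in martingale increments, and only afterwards substitute the drift component of the solution for $x$. Each term is smooth in $x$, so it can be linearised, and its time integral is bounded by expanding a square. There are no Riemann sums, Young integrals, stopping times or moments above the second, and no local solutions to patch together.

Several ingredients are borrowed. The fixed point formulation, the use of a $1/2$-H\"older norm of moments, and the idea of Lemma~\ref{lem:predict} come from \cite{Ger}. The conditional form of that lemma and the linearisation are from \cite{GG}. Telescoping conditional expectations is a classical device, used for instance in McLeish's mixingale inequality \cite{McL}, and martingale decompositions of averages of $b(x+B^H_r)$ with deterministic $x$ appear in \cite{CG,GGu}. The cancellation in Lemma~\ref{lem:orth} is the one that also drives \cite{Le}, and the exponential weight in Section~\ref{sec:proof} is Bielecki's. What we add is the observation that the expansion can be evaluated at the drift component itself and then estimated term by term.

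We end the introduction with two reformulations. Since the spaces $C^\alpha$ decrease with $\alpha$, we may and do assume $\alpha<1$. Note that $\alpha>0$, and that \eqref{eq:condition} says
\begin{equation}\label{eq:gamma}
\gamma:=\tfrac12-H(1-\alpha)>0.
\end{equation}
Next, $X$ is a strong solution precisely when $\varphi=X-B^H$ is a continuous adapted fixed point of the Picard map
\[
\cT(\varphi)_t=\int_0^tb(\varphi_r+B^H_r)\,dr.
\]
Section~\ref{sec:pre} collects the Gaussian facts and the two lemmas that we need. Section~\ref{sec:proof} shows that $\cT$ is a contraction.

\begin{remark}
Heuristically, \eqref{eq:gamma} can be read off from a single scale. The part of $b(\cdot+B^H_r)$ revealed between the times $r-h$ and $r-h/2$ has Lipschitz constant of order $h^{H(\alpha-1)}$. It decorrelates after time $h$, so integration in $r$ gains a factor $h^{1/2}$. The product is $h^\gamma$, which is summable over dyadic $h\leq 1$ exactly when $\gamma>0$.
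\end{remark}

\section{Preparations}\label{sec:pre}

\subsection{Notation and basics}

We write $B=B^H$, $\E^s=\E(\,\cdot\,|\F_s)$, and $\|\cdot\|$ for the norm of $L_2(\Omega)$. Conditional expectations that depend on a parameter are taken in jointly measurable versions. The symbol $\lesssim$ hides a deterministic constant depending only on $H$, $\alpha$, $d$ and $\|b\|_{C^\alpha}$.

Integrate \eqref{eq:fbm} $\lfloor H\rfloor$ times and use the stochastic Fubini theorem. This shows that $B_r$ differs from $\kappa\int_0^r(r-u)^{H-1/2}\,dW_u$ by an $\F_0$-measurable term, for some $\kappa=\kappa(H)>0$. Hence, for $0\leq s\leq s'\leq r$ and with $c=\kappa^2/(2H)$,
\begin{equation}\label{eq:gauss}
\E^{s'}B_r-\E^sB_r\ \text{ is independent of }\F_s\text{, with law }\ \mathcal N\big(0,\,c\big((r-s)^{2H}-(r-s')^{2H}\big)I\big).
\end{equation}
Taking $s'=r$ gives
\begin{equation}\label{eq:noise}
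\E^s|B_r-\E^sB_r|\leq\|B_r-\E^sB_r\|\lesssim(r-s)^H.
\end{equation}
Nothing else about the noise is used, apart from its continuity and adaptedness.

Let $p_t$ be the density of $\mathcal N(0,tI)$ and $\cP_tf=p_t*f$. For $0\leq s<r\leq1$ put
\[
b_{s,r}(x)=\cP_{c(r-s)^{2H}}b\,(x+\E^sB_r).
\]
By \eqref{eq:gauss}, this is a version of $\E^sb(x+B_r)$ that is smooth in $x$.

\begin{proposition}\label{prop:gauss}
Let $0\leq s\leq s'<r\leq1$, and let $Y$ be an $\R^d$-valued random variable.
\begin{enumerate}[(i)]
\item For $j=1,2$ one has $\sup_x|\nabla^jb_{s,r}(x)|\lesssim(r-s)^{H(\alpha-j)}$.
\item One has $\|b_{s,r}(Y)-b(Y+B_r)\|\lesssim(r-s)^{\alpha H}$.
\item If $Y$ is $\F_s$-measurable, then $\E^s\nabla b_{s',r}(Y)=\nabla b_{s,r}(Y)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $\nabla^jp_t$ has integral zero,
\[
|\nabla^j\cP_tb(x)|\leq\int|\nabla^jp_t(y)|\,|b(x-y)-b(x)|\,dy\lesssim t^{(\alpha-j)/2},
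\]
which gives (i). Likewise $|\cP_tb-b|\lesssim t^{\alpha/2}$, so that
\[
|b_{s,r}(Y)-b(Y+B_r)|\lesssim(r-s)^{\alpha H}+|B_r-\E^sB_r|^\alpha,
\]
and (ii) follows from \eqref{eq:noise}. Part (iii) is \eqref{eq:gauss} combined with the semigroup property of $\cP$.
\end{proof}

\subsection{An orthogonality estimate}

The following lemma takes the place of stochastic sewing.

\begin{lemma}\label{lem:orth}
Let $0\leq u<v\leq1$ and $\delta\in(0,1]$. Let $D$ be a measurable adapted process such that, for all $r\in(u,v]$,
\[
\|D_r\|\leq C\delta^{-1/2},\qquad\|\E^{(1-\delta)r}D_r\|\leq C.
\]
Then $\big\|\int_u^vD_r\,dr\big\|\leq3C(v-u)^{1/2}$.
\end{lemma}

\begin{proof}
Put $\xi_r=D_r-\E^{(1-\delta)r}D_r$, so that $\|\xi_r\|\leq\|D_r\|$. If $r'\leq r-\delta$, then $r'\leq(1-\delta)r$, and so $\E(\xi_r\cdot\xi_{r'})=0$. Therefore
\[
\Big\|\int_u^v\xi_r\,dr\Big\|^2=\int_u^v\!\!\int_u^v\mathbf 1_{|r-r'|<\delta}\,\E(\xi_r\cdot\xi_{r'})\,dr'\,dr\leq2C^2(v-u).
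\]
The integral of $D-\xi$ has norm at most $C(v-u)\leq C(v-u)^{1/2}$.
\end{proof}

\subsection{Predicting the drift component}

Let $\cS$ consist of the Picard iterates $\cT^n(0)$, $n\geq0$, together with all continuous adapted fixed points of $\cT$, if there are any. Then
\[
\cT(\cS)\subset\cS\subset\{0\}\cup\cT(\cS).
\]
The elements of $\cS$ are adapted, start from $0$, and have Lipschitz constant at most $\sup|b|$. The next lemma says that they can be predicted more accurately than the noise.

\begin{lemma}\label{lem:predict}
For all $\varphi\in\cS$ and $0\leq s<t\leq1$, almost surely
\[
\E^s|\varphi_t-\E^s\varphi_t|\lesssim(t-s)^{1+\alpha H}.
\]
\end{lemma}

\begin{proof}
Fix $s<t$, put $h=t-s$, and let
\[
w=h^{-H}\sup_{\varphi\in\cS}\,\sup_{r\in[s,t]}\big\|\E^s|\varphi_r-\E^s\varphi_r|\big\|_{L_\infty(\Omega)}.
\]
This is finite, because $\cS$ is uniformly bounded. Any nonzero $\varphi\in\cS$ has the form $\varphi_r=\int_0^rb(X_u)\,du$, where $X=\psi+B$ and $\psi\in\cS$. For $u\in[s,t]$, the triangle inequality, Jensen's inequality and \eqref{eq:noise} give
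\begin{align*}
\E^s|b(X_u)-\E^sb(X_u)|&\leq2\,\E^s|b(X_u)-b(\E^sX_u)|\\
&\lesssim\big(\E^s|X_u-\E^sX_u|\big)^\alpha\lesssim(1+w)^\alpha h^{\alpha H}.
\end{align*}
Since $\varphi_r-\E^s\varphi_r=\int_s^r\big(b(X_u)-\E^sb(X_u)\big)\,du$ for $r\in[s,t]$, it follows that
\begin{equation}\label{eq:buckle}
wh^H\lesssim(1+w)^\alpha h^{1+\alpha H}.
\end{equation}
By \eqref{eq:gamma} we have $1+\alpha H>H$, so $w\lesssim(1+w)^\alpha$. As $\alpha<1$, this forces $w\lesssim1$. Inserting this into the right-hand side of \eqref{eq:buckle} proves the lemma.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $m\in\N$, to be chosen at the end, and put $\lambda=2^m$. Constants in $\lesssim$ do not depend on $m$. We measure the distance between elements of $\cS$ by
\[
[Z]=\sup_{0\leq u<v\leq1}e^{-\lambda v}\,\frac{\|Z_v-Z_u\|}{(v-u)^{1/2}},
\]
which is finite for their differences by the Lipschitz bound. The main claim is that
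\begin{equation}\label{eq:contraction}
[\cT(\varphi)-\cT(\psi)]\lesssim2^{-m\gamma}[\varphi-\psi]\qquad\text{for all }\varphi,\psi\in\cS.
\end{equation}

Fix $\varphi,\psi\in\cS$ and write $Z=\varphi-\psi$. For $r\in(0,1]$ and $k\geq0$ set
\[
r_k=(1-2^{-k})r,\qquad F^k_r=b_{r_k,r}(\varphi_r)-b_{r_k,r}(\psi_r),\qquad D^k_r=F^{k+1}_r-F^k_r.
\]
These processes are adapted. By Proposition~\ref{prop:gauss}(ii), $F^k_r\to b(\varphi_r+B_r)-b(\psi_r+B_r)$ in $L_2(\Omega)$ as $k\to\infty$, uniformly in $r$. The increment of $\cT(\varphi)-\cT(\psi)$ over an interval $[u,v]$ is therefore
\begin{equation}\label{eq:expansion}
\int_u^vF^m_r\,dr+\sum_{k\geq m}\int_u^vD^k_r\,dr.
\end{equation}

We check the two hypotheses of Lemma~\ref{lem:orth} for $D^k$. As $Z_0=0$, we have $\|Z_r\|\leq r^{1/2}e^{\lambda r}[Z]$. Proposition~\ref{prop:gauss}(i) and the identity $H(\alpha-1)=\gamma-1/2$ then yield
\begin{equation}\label{eq:size}
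\|F^k_r\|+\|D^k_r\|\lesssim(2^{-k}r)^{\gamma-1/2}\|Z_r\|\leq2^{k/2}\,2^{-k\gamma}e^{\lambda r}[Z].
\end{equation}

For the second hypothesis, fix $r$ and $k$, and abbreviate
\[
s=r_k,\qquad h=r-s=2^{-k}r,\qquad f=b_{r_{k+1},r}-b_{r_k,r},\qquad\chi^\theta=\theta\varphi_r+(1-\theta)\psi_r.
\]
Then
\[
D^k_r=f(\varphi_r)-f(\psi_r)=AZ_r,\qquad\text{where }A=\int_0^1\nabla f(\chi^\theta)\,d\theta.
\]
Since $r-r_{k+1}=h/2$, Proposition~\ref{prop:gauss}(i) gives the deterministic bounds $|A|\lesssim h^{\gamma-1/2}$ and $|\nabla^2f|\lesssim h^{H(\alpha-2)}$. The matrix $A$ is almost centred given $\F_s$. Indeed, $\E^s\nabla f(\E^s\chi^\theta)=0$ by Proposition~\ref{prop:gauss}(iii), and so Lemma~\ref{lem:predict}, applied to $\varphi$ and to $\psi$, gives
\begin{align*}
|\E^sA|&\leq\int_0^1\E^s\big|\nabla f(\chi^\theta)-\nabla f(\E^s\chi^\theta)\big|\,d\theta\\
&\lesssim h^{H(\alpha-2)}\int_0^1\E^s|\chi^\theta-\E^s\chi^\theta|\,d\theta
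\lesssim h^{H(\alpha-2)+1+\alpha H}=h^{2\gamma}.
\end{align*}
From $\E^sD^k_r=\E^s\big(A(Z_r-Z_s)\big)+(\E^sA)Z_s$ we now obtain
\begin{equation}\label{eq:mean}
\|\E^{r_k}D^k_r\|\lesssim h^{\gamma-1/2}\|Z_r-Z_s\|+h^{2\gamma}\|Z_s\|\lesssim2^{-k\gamma}e^{\lambda r}[Z].
\end{equation}

By \eqref{eq:size} and \eqref{eq:mean}, Lemma~\ref{lem:orth} applies with $\delta=2^{-k}$ and gives
\[
\Big\|\int_u^vD^k_r\,dr\Big\|\lesssim2^{-k\gamma}(v-u)^{1/2}e^{\lambda v}[Z].
\]
For the first term of \eqref{eq:expansion}, the weight supplies the missing factor $\lambda^{-1/2}=2^{-m/2}$. Indeed, by \eqref{eq:size} and the Cauchy--Schwarz inequality,
\[
\Big\|\int_u^vF^m_r\,dr\Big\|\lesssim2^{m/2}\,2^{-m\gamma}[Z]\int_u^ve^{\lambda r}\,dr\leq2^{-m\gamma}(v-u)^{1/2}e^{\lambda v}[Z].
\]
Since $\gamma>0$, adding these bounds in \eqref{eq:expansion} proves \eqref{eq:contraction}.

Now fix $m$ so large that $[\cT(\varphi)-\cT(\psi)]\leq\frac12[\varphi-\psi]$ on $\cS$. Any two continuous adapted fixed points $\varphi,\psi$ belong to $\cS$, and hence satisfy $[\varphi-\psi]=0$. They agree almost surely at each time, and by continuity they are indistinguishable. This proves uniqueness.

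For existence, the iterates $\varphi^n=\cT^n(0)$ satisfy $\|\varphi^{n+1}_t-\varphi^n_t\|\leq2^{-n}e^\lambda[\varphi^1]$ for every $t$. So, almost surely, they converge at all rational times. Having a common Lipschitz constant, they then converge uniformly on $[0,1]$ to a continuous adapted process $\varphi$. Since $b$ is uniformly continuous, we may pass to the limit in $\varphi^{n+1}=\cT(\varphi^n)$. Thus $\varphi=\cT(\varphi)$, and $X=\varphi+B$ is a strong solution of \eqref{eq:main}. \qed

\end{document}
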